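\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Projective manifolds with flat real tangent bundle]
{Projective manifolds with flat real tangent bundle and non-zero Euler
characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Complex projective manifolds whose real tangent bundle carries a flat
  connection and whose Euler characteristic is non-zero are constructed
  in every complex dimension $n\geq 3$.  They are minimal and of general
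  type, and every projective threefold is dominated by one of them.  The
  construction uses Kodaira fibrations to produce stably parallelizable
  ramified covers, and semistable reduction to adjust the Euler
  characteristic without changing the stable tangent bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented manifold of dimension $2n$, and suppose
that its tangent bundle is flat:
\begin{displaymath}
  TM \cong \widetilde{M}\times_{\rho}\R^{2n},
  \qquad \rho\colon\pi_1M\to GL^{+}(2n,\R).
\end{displaymath}
The rational Pontryagin classes of $M$ then vanish, but Chern--Weil
theory says nothing about the Euler characteristic $\chi(M)$.  Milnor
\cite{milnor} proved that an oriented plane bundle $U$ on a surface of
genus $g\geq1$ is flat exactly when its Euler number satisfies
\begin{equation}
  \label{eq:milnor}
  \abs{e(U)}\leq g-1,
\end{equation}
so that $\chi(M)=0$ if $n=1$.  The same conclusion was conjectured in
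all dimensions (see \cite{bucher-gelander:2011} for the history), and
Hirsch and Thurston \cite{hirsch-thurston} proved it when $\pi_1M$ is a
free product of virtually solvable groups.  Smillie \cite{smillie} then
found counterexamples.  The conjecture survives for affine manifolds,
where it is named after Chern and is known if the structure is complete
(Kostant and Sullivan \cite{kostant-sullivan}) or preserves a volume form
(Klingler \cite{klingler}).  It also survives for aspherical manifolds.

We consider the conjecture for compact K\"ahler manifolds, where, as far
as we know, it has been undecided.  There are several reasons to expect
it to hold in this class.  If the flat connection is complex linear then
all rational Chern classes vanish.  For compact quotients of the
polydisc, Bucher and Gelander \cite{bucher-gelander:2011} proved that
every flat real bundle $V$ of rank $2n$ satisfies
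\begin{equation}
  \label{eq:milnor-wood}
  \abs{e(V)}\leq 2^{-n}\abs{\chi(M)}.
\end{equation}
Finally, Smillie's examples are obtained from connected sums with copies
of $S^1\times S^3$, and their fundamental groups are not K\"ahler, by a
theorem of Johnson and Rees \cite{johnson-rees}.

We show that the conjecture is nevertheless false for complex projective
manifolds of every dimension $n\geq3$.  The precise statement is
Theorem~\ref{thm:main}: every projective variety of dimension three is
dominated by a smooth minimal threefold of general type whose real
tangent bundle is flat and whose Euler characteristic is non-zero, of
either sign.  Examples of higher dimension are products of such
threefolds with curves.  The holonomy lies in $SL(2,\R)^n$, and the flat
bundle can be chosen to underlie a polarized variation of Hodge structure
of weight one.  The examples are not aspherical and the connections have
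torsion, so the two surviving conjectures mentioned above are unaffected.

As in Smillie's paper, we identify $TM$ with a sum of flat plane bundles
by arranging that both are stably trivial and have the same Euler number.
In the projective setting each of these conditions needs a new argument.
For the first, we prove that every projective threefold is dominated by a
stably parallelizable one (Theorem~\ref{thm:cover}).  We use general
fibre products, in the manner of Bloch and Gieseker
\cite{bloch-gieseker}.  The usual cyclic covers can only decrease the
first Pontryagin class, and to increase it we use the surfaces of
positive signature of Kodaira \cite{kodaira}, Atiyah \cite{atiyah} and
Hirzebruch \cite{hirzebruch}.  For the second, we replace connected sum
by semistable reduction.  A base change of order $k$ at a fibre with
triple points adds a term of order $k^2$ to the Euler characteristic, yet
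it preserves stable parallelizability
(Proposition~\ref{prop:still-parallelizable}).

The construction also gives parallelizable threefolds of general type
which carry flat bundles of rank six with non-zero Euler number.  Thus
\eqref{eq:milnor-wood} does not extend to smooth minimal models, even
with a different constant.

Section~\ref{sec:flat} collects the topological facts that we need.
Stably parallelizable covers are constructed in
Section~\ref{sec:covers}.  In Section~\ref{sec:semistable} we study the
effect of semistable reduction and prove the main theorem.

\section{Flat bundles and stably trivial bundles}
\label{sec:flat}

Curves, surfaces and threefolds are smooth, connected and projective over
the complex numbers.  If $E$ is a real or complex virtual bundle on a
finite CW complex $Z$, we write $[E]\in\widetilde{KO}(Z)$ for the class
of the underlying real bundle minus its rank.  A manifold is stably
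parallelizable if $[TM]=0$.  Pull-backs are often omitted from the
notation.

The following observation is the basis of Smillie's construction.

\begin{prop}
  \label{prop:hopf}
  Two stably trivial oriented bundles of rank $2n$ on a closed connected
  oriented $2n$-manifold $M$ are isomorphic if they have the same Euler
  number.
\end{prop}

\begin{proof}
  If $V$ is such a bundle then $V\oplus\R$ is trivial, since its rank
  exceeds $\dim M$.  The summand $\R$ defines a map
  $\gamma\colon M\to S^{2n}$ with $V\cong\gamma^*TS^{2n}$, and
  $e(V)=2\deg\gamma$.  By Hopf's theorem the degree determines the
  homotopy class of $\gamma$.
\end{proof}

Let $C$ be a curve of genus $g$ and let $m$ be an integer with
$\abs{2m}\leq g-1$.  By \cite{milnor} there is a flat $SL(2,\R)$-bundle
$U(C,m)$ on $C$ with Euler number $2m$.  It is stably trivial, because
its Euler number is even.  We may choose it to underlie a polarized real
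variation of Hodge structure of weight one.  For $m=0$ take a constant
variation.  For $m\neq0$ take a line bundle $L$ of degree $\abs{2m}$ with
a non-zero map $L\to L^{-1}K_C$, and apply Hitchin's theorem
\cite{hitchin} to the stable Higgs bundle $L\oplus L^{-1}$.

Suppose now that a threefold $M$ has a morphism of degree $u>0$ to a
product of curves $B\times C_1\times C_2$, where $C_1$ and $C_2$ have
genus at least three.  For $\abs{2m}\leq g(B)-1$ the bundle
\begin{equation}
  \label{eq:V}
  V_m = U(B,m)\oplus U(C_1,1)\oplus U(C_2,1)
\end{equation}
on $M$ is flat and stably trivial, and $e(V_m)=8um$.  Our aim is
therefore to find such an $M$ which is stably parallelizable, and whose
Euler characteristic is a non-zero multiple of $8u$ that is small
compared with the genus of $B$.

In the dimensions that concern us, stable triviality is detected by
characteristic classes.

\begin{prop}
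  \label{prop:criterion}
  Let $E$ be a complex virtual bundle on a finite CW complex $Z$ of
  dimension at most $7$.  Then $[E]=0$ in each of the following cases.
  \begin{enumerate}
  \item[(a)] The integral classes $c_1(E)$ and $c_2(E)$ vanish.
  \item[(b)] The group $H^4(Z;\Z)$ is torsion free, $c_1(E)$ is even,
    and $p_1(E)=c_1(E)^2-2c_2(E)$ vanishes.
  \end{enumerate}
\end{prop}

\begin{proof}
  In both cases $E$ is spin.  The only non-zero homotopy group of
  $BSpin$ in degrees at most $7$ is $\pi_4=\Z$.  Hence a spin bundle on
  $Z$ is stably trivial if the generator $\lambda$ of $H^4(BSpin;\Z)$
  vanishes on it.  We have $2\lambda=p_1$, which gives (b).  Since
  $H^4(BSU;\Z)$ is torsion free, $\lambda$ pulls back to $-c_2$ on $BSU$,
  which gives (a).
\end{proof}

Applying (b) on the $7$-skeleton of $\PP^\infty\times\PP^\infty$, we see
that any two line bundles $L$ and $L'$ on a threefold satisfy
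\begin{equation}
  \label{eq:parallelogram}
  [L\otimes L']+[L\otimes L'^{-1}]=2[L]+2[L'].
\end{equation}
In particular $[L^2]=4[L]$.

By a normal crossing divisor we always mean a reduced divisor
$D=\sum D_i$ whose components are smooth and meet transversally.  For
such a divisor on a smooth projective variety $Y$, the residue sequence
gives the identity
\begin{equation}
  \label{eq:residue}
  \Omega_Y(\log D)=\Omega_Y+\sum_i\bigl(1-\OO(-D_i)\bigr)
\end{equation}
in complex $K$-theory, where $\Omega_Y$ is the cotangent bundle.  Note
that $[\Omega_Y]=[TY]$.

\section{Stably parallelizable covers: Kodaira fibrations and fibre
products}
\label{sec:covers}

Let $Y$ be a threefold with a normal crossing divisor $D$, possibly
empty.  By a \emph{cover} of $(Y,D)$ we mean a surjective morphism of
threefolds $\pi\colon Y'\to Y$ such that $\pi^*D$ is again a normal
crossing divisor, and in particular is reduced.  A composition of covers
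is a cover.  If $D$ has a triple point, so does $\pi^*D$.

Most of our covers arise as follows.  Let $P$ be $\PP^3$ or
$\PP^1\times\PP^1$, let $\varphi\colon Y\to P$ be any morphism, and let
$\psi\colon W\to P$ be a finite surjective morphism from a smooth
projective variety.  Compose $\psi$ with a general element of the
identity component of the automorphism group of $P$.  By Kleiman's
theorem \cite{kleiman}, $\psi$ is then transverse to $\varphi$, and to
the restriction of $\varphi$ to every intersection of components of $D$.
Hence any connected component $Y'$ of $Y\times_PW$ is a finite cover of
$(Y,D)$, and
\begin{equation}
  \label{eq:fibre-product}
  [TY']=[TY]+[TW]-[TP],\qquad K_{Y'}=K_Y+K_W-K_P.
\end{equation}
We say that $Y'$ is obtained by \emph{pulling back $\psi$ along
$\varphi$}.

We first construct a cover of $\PP^1\times\PP^1$ whose signature is
positive and is in the right proportion to its degree.  The surface is
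one of those in \cite{kodaira,atiyah,hirzebruch}; what matters here is
the choice of the curve and of the maps to $\PP^1$.

\begin{prop}
  \label{prop:surface}
  There are curves $C$, $C'$ of genus at least three, a surface $S$, and
  finite surjective morphisms
  \begin{displaymath}
    S\longrightarrow C'\times C\longrightarrow\PP^1\times\PP^1,
  \end{displaymath}
  the second being a product of maps of curves, such that $K_S$ is nef
  and
  \begin{displaymath}
    [TS]=2[\OO(1,1)].
  \end{displaymath}
\end{prop}

\begin{proof}
  Let $C$ be the hyperelliptic curve $y^2=x^{40}+1$, of genus $19$.  The
  involution $\tau(x,y)=(-x,-y)$ exchanges the two points over $x=0$ and
  the two points over $x=\infty$, so it has no fixed points.  Given a
  connected \'etale cover $C'\to C$ of degree $d$, let
  $\Gamma_1,\Gamma_2\subset C'\times C$ be the graphs of the covering map
  and of its composition with $\tau$.  They are disjoint, and
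  $\Gamma_i^2=-36d$.

  We claim that $C'$ can be chosen so that $\OO(\Gamma_1-\Gamma_2)$ is a
  cube.  Consider the map $C\to\Pic^0(C)$ given by
  $p\mapsto\OO(p-\tau p)$, and first let $C'$ be a component of the
  pull-back under this map of multiplication by $3$.  The Poincar\'e
  bundle gives a line bundle $N$ on $C'\times C$ such that
  $\OO(\Gamma_1-\Gamma_2)\otimes N^{-3}$ is trivial on every
  $\{p\}\times C$, and so comes from a line bundle on $C'$.  After a
  further connected \'etale cover of degree three, the latter has degree
  divisible by three and is therefore a cube.

  Let $S$ be the normal triple cover of $C'\times C$ obtained by
  extracting a cube root of the meromorphic section with divisor
  $\Gamma_1-\Gamma_2$.  It is smooth, totally ramified over $\Gamma_1$
  and $\Gamma_2$, and \'etale elsewhere.  It contains no rational curves,
  so $K_S$ is nef.  The pull-back of $\Gamma_i$ is $3R_i$, where $R_i$ is
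  a smooth curve with $R_i^2=-12d$.  The logarithmic cotangent bundle of
  $(S,R_1+R_2)$ is the pull-back of that of
  $(C'\times C,\Gamma_1+\Gamma_2)$, so \eqref{eq:residue} gives
  \begin{displaymath}
    \Omega_S=\Omega_{C'\times C}
    +\sum_{i=1}^2\bigl(\OO(-R_i)-\OO(-3R_i)\bigr).
  \end{displaymath}
  Thus $c_1(S)$ is even and $p_1(S)=-8(R_1^2+R_2^2)=192d$.

  Map $C'$ to $\PP^1$ by the function $x$, of degree $2d$, and map $C$ to
  $\PP^1$ by $x^4$, of degree $8$.  Then $S\to\PP^1\times\PP^1$ has
  degree $48d$.  The bundle $\OO(1,1)^{\oplus2}$ on $\PP^1\times\PP^1$
  has even $c_1$ and Pontryagin number $4$, so its pull-back to $S$ has
  Pontryagin number $192d$.  The result follows from
  Proposition~\ref{prop:criterion}(b).
\end{proof}

Write $H$ for the hyperplane bundle of $\PP^3$, so that $[T\PP^3]=4[H]$.
A smooth quadric threefold $W_-$ is a double cover of $\PP^3$, and
$[TW_-]=5[H]-[H^2]=[H]$.  Hence
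\begin{equation}
  \label{eq:W-minus}
  [TW_-]-[T\PP^3]=-3[H],\qquad K_{W_-}-K_{\PP^3}=H.
\end{equation}
The surface $S$ provides a cover for which the sign is the opposite one.

\begin{prop}
  \label{prop:W-plus}
  There is a threefold $W_+$ with a finite morphism to $\PP^3$ such that
  \begin{displaymath}
    [TW_+]-[T\PP^3]=2[H]
  \end{displaymath}
  and $K_{W_+}-K_{\PP^3}-H$ is nef.  Moreover, $W_+$ has a finite
  morphism to a product of three curves of genus at least three.
\end{prop}

\begin{proof}
  Start with $Y=(\PP^1)^3$ and the quotient map $Y\to\PP^3$ by the
  symmetric group.  On $Y$ we have $H=\OO(1,1,1)$, $[TY]=0$ and
  $K_Y-K_{\PP^3}=2H$.  For $i<j$ let
  $\varphi_{ij}\colon Y\to\PP^1\times\PP^1$ be the projection onto the
  factors $i$ and $j$.  Proposition~\ref{prop:criterion}(b) shows that
  \begin{displaymath}
    2\sum_{i<j}[\varphi_{ij}^*\OO(1,1)]=2[H].
  \end{displaymath}
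  Let $W_+$ be obtained from $Y$ by successively pulling back
  $S\to\PP^1\times\PP^1$ three times along each of the three maps
  $\varphi_{ij}$.  As $\PP^1\times\PP^1$ is stably parallelizable,
  \eqref{eq:fibre-product} gives $[TW_+]=6[H]$.  Each of the nine steps
  adds a nef class to the canonical class.  Finally, each coordinate of
  the finite map $W_+\to(\PP^1)^3$ factors through a morphism to $C$ or
  $C'$, and these three morphisms together form a finite map.
\end{proof}

Since every integer is a non-negative integral combination of $2$ and
$-3$, the two covers $W_\pm$ suffice to cancel any tangent bundle.

\begin{thm}
  \label{thm:cover}
  Let $Y$ be a threefold with a normal crossing divisor $D$.  Then
  $(Y,D)$ has a cover $X$ such that $X$ is stably parallelizable, $K_X$
  is ample, and $X$ has a finite morphism to a product of three curves of
  genus at least three.
\end{thm}

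\begin{proof}
  The bundle of complete flags in $TY$ has fibres of dimension three.
  The intersection of three general members of a very ample linear system
  on it meets every fibre, and by Bertini's theorem it is a cover of
  $(Y,D)$.  The tangent bundle of the flag bundle is an iterated
  extension of line bundles, and the normal bundle of the intersection is
  a sum of line bundles.  Replacing $Y$ by this cover, we may therefore
  assume that $[TY]$ is an integral combination of classes of algebraic
  line bundles.  Every such line bundle is a ratio of two very ample
  ones, so by \eqref{eq:parallelogram} we can write
  \begin{displaymath}
    [TY]=\sum_{i=1}^{s}n_i[L_i],\qquad n_i\in\Z,\quad s\geq1,
  \end{displaymath}
  with each $L_i$ very ample.  Choose finite morphisms
  $\varphi_i\colon Y\to\PP^3$ with $\varphi_i^*H=L_i$, and positive
  integers $a_i$, $b_i$ with $2a_i-3b_i=-n_i$.

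  Let $X$ be obtained from $Y$ by successively pulling back $W_+$ a total
  of $a_i$ times and $W_-$ a total of $b_i$ times along $\varphi_i$, for
  each $i$.  By \eqref{eq:fibre-product}, \eqref{eq:W-minus} and
  Proposition~\ref{prop:W-plus} we have $[TX]=0$, and $K_X$ is the sum of
  a nef class and the pull-back of $K_Y+(a_1+b_1)L_1$.  We are free to
  add any positive multiple of $(3,2)$ to $(a_1,b_1)$.  As $X\to Y$ is
  finite, we can thus make $K_X$ ample.  Each of the projections
  $X\to W_+$ is finite, because its composition with $W_+\to\PP^3$ is
  finite.  This gives the last assertion.
\end{proof}

\section{Semistable reduction and Euler characteristic}
\label{sec:semistable}

We apply Theorem~\ref{thm:cover} to a threefold fibred over a curve,
taking $D$ to be a singular fibre.

\begin{prop}
  \label{prop:X}
  Let $Y$ be an irreducible projective variety of dimension three.  There
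  is a threefold $X$ with a surjective morphism to $Y$ and with the three
  properties in Theorem~\ref{thm:cover}, together with a morphism
  $f\colon X\to B$ onto a curve such that the fibres of $f$ are connected
  and one of them, $D=f^*(b)$, is a normal crossing divisor with at least
  one triple point.
\end{prop}

\begin{proof}
  We may assume that $Y$ is smooth.  Let $L$ be very ample, and choose
  general divisors $G_1,G_2,G_3\in\abs{L}$ and $G\in\abs{L^3}$.  For
  $i=1,2,3$ in turn, blow up the intersection of the strict transforms of
  $G$ and $G_i$.  Each centre is the intersection of two components of a
  normal crossing divisor, so the strict transforms of the four divisors
  continue to have normal crossings.  Each centre lies with multiplicity
  one on the strict transforms of both $G$ and $G_1+G_2+G_3$, so these
  remain linearly equivalent.  After the third step they are disjoint,
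  and hence they are two fibres of a morphism to $\PP^1$.  The points of
  $G_1\cap G_2\cap G_3$ do not lie on $G$, so they survive as triple
  points of the second fibre.

  Apply Theorem~\ref{thm:cover} to the blown-up threefold and this fibre,
  and let $f\colon X\to B$ be the Stein factorization of the resulting
  map $X\to\PP^1$.  The pulled-back fibre is reduced, so its connected
  components are reduced fibres of $f$.  Let $D$ be one which contains a
  triple point.
\end{proof}

Fix $X$, $f$ and $D=\sum_{i\in I}D_i$ as in this proposition.  Let $t>0$
be the number of triple points of $D$, and let $F$ be a smooth fibre of
$f$.  The normal bundle of $F$ is trivial, so $p_1(F)=0$ and $K_F$ is
ample.  It follows that
\begin{displaymath}
  2\chi(F)=K_F^2>0.
\end{displaymath}
The surface $F$ has a finite map to a product $C_1\times C_2\times C_3$
of curves of genus at least three.  After renumbering the factors we may
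assume that $F\to C_1\times C_2$ has degree $u>0$.

Let $k\geq2$ and $r\geq k-1$ be integers.  Choose a connected cover
$\beta\colon B'\to B$ of degree $k$ which has a single point $b'$ over
$b$, and which has $2r-(k-1)$ other branch points, all of them simple and
all regular values of $f$.  Such a cover exists by the Riemann existence
theorem.  Indeed, take trivial monodromy along the handles of $B$, a
$k$-cycle at $b$, then $k-1$ transpositions whose product is its inverse,
and finally $r-k+1$ pairs of equal transpositions.  The ramification
divisor of $\beta$ has degree $2r$, and so
\begin{equation}
  \label{eq:genus}
  g(B')-1=k\bigl(g(B)-1\bigr)+r\geq r-k.
\end{equation}

The fibre product $\overline{X}=X\times_BB'$ is connected.  It is smooth
away from the fibre over $b'$, since elsewhere either $f$ or $\beta$ is a
submersion.  Over a point lying on exactly $\ell$ components of $D$ it
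has the local equation
\begin{displaymath}
  w^k=x_1\cdots x_\ell.
\end{displaymath}
We resolve it by the standard procedure of semistable reduction
\cite[Chapter~II]{kkms}.  The local equation defines the toric variety
associated with the cone over the lattice simplex
\begin{displaymath}
  \bigl\{v\in\R_{\geq0}^{\ell}: v_1+\cdots+v_\ell=k\bigr\},
\end{displaymath}
and these simplices fit together to form the dual complex of $D$.  Cut
them along the hyperplanes $v_i\in\Z$.  This divides each edge into $k$
segments and each triangle into $k^2$ triangles, all of them unimodular.
The subdivision is projective: the function which equals $\sum v_i^2$ at
the lattice points and is affine on the small simplices is strictly
convex, on each large simplex, with respect to the subdivision.  The
corresponding toroidal modification $M\to\overline{X}$ is therefore a
threefold.

Write $\pi\colon M\to X$ and $f'\colon M\to B'$ for the two projections,
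and put $D'=f'^*(b')$.  For a component $E$ of $D'$ let $v_i(E)$ be the
multiplicity of $E$ in $\pi^*D_i$.  The vector $v(E)\in\Z^I$ records the
coordinates of the vertex of the subdivision which corresponds to $E$.
The toric description gives the following facts.
\begin{enumerate}
\item[(i)] $D'$ is a normal crossing divisor, and
  $\pi^*\Omega_X(\log D)\to\Omega_M(\log D')$ is an isomorphism near
  $D'$.
\item[(ii)] If two distinct components $E$ and $E'$ of $D'$ meet, then
  $v(E)-v(E')$ is the difference of two distinct standard basis vectors.
\item[(iii)] The fibre of $M\to\overline{X}$ over a point lying on
  exactly $\ell$ components of $D$ has Euler characteristic $k^{\ell-1}$,
  the number of small simplices of top dimension.
\end{enumerate}

\begin{prop}
  \label{prop:still-parallelizable}
  The threefold $M$ is stably parallelizable, and $K_M$ is nef and big.
\end{prop}

\begin{proof}
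  There is an exact sequence of vector bundles on $M$,
  \begin{displaymath}
    0\to\Omega_B(b)\to\Omega_X(\log D)\oplus\Omega_{B'}(b')
    \to\Omega_M(\log D')\to0.
  \end{displaymath}
  Near $D'$ this follows from (i), because
  $\beta^*\Omega_B(b)\to\Omega_{B'}(b')$ is an isomorphism near $b'$.
  Elsewhere it is the usual sequence for a transverse fibre product.
  Define virtual bundles on $X$ and on $M$ by
  \begin{align*}
    A&=\sum_{i}\bigl(\OO(-D_i)-1\bigr)-\bigl(\OO(-D)-1\bigr),\\
    A'&=\sum_{E}\bigl(\OO(-E)-1\bigr)-\bigl(\OO(-D')-1\bigr),
  \end{align*}
  where $E$ runs over the components of $D'$.  Applying
  \eqref{eq:residue} to the four logarithmic bundles in the sequence, we
  obtain
  \begin{equation}
    \label{eq:omega-M}
    \Omega_M=\pi^*\Omega_X+f'^*(\Omega_{B'}-\beta^*\Omega_B)
    +(A'-\pi^*A).
  \end{equation}
  Both $A$ and $A'$ have trivial determinant.  Hence $K_M$ is the sum of
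  $\pi^*K_X$ and the pull-back of the ramification divisor of $\beta$,
  and so it is nef and big.

  The first two terms on the right of \eqref{eq:omega-M} are stably
  trivial as real bundles.  By Proposition~\ref{prop:criterion}(a) it
  remains to show that $c_2(A')=\pi^*c_2(A)$ in $H^4(M;\Z)$.  Now
  \begin{displaymath}
    c_2(A)=\sum_{\{i,j\}}D_iD_j,\qquad c_2(A')=\sum_{\{E,E'\}}EE',
  \end{displaymath}
  the sums being over unordered pairs of distinct components.  Let $Q$ be
  the quadratic form $Q(v)=\sum_{\{i,j\}}v_iv_j$ on $\Z^I$, and abbreviate
  $Q(v(E))$ to $Q_E$.  Substituting $\pi^*D_i=\sum_Ev_i(E)E$ gives
  \begin{displaymath}
    \pi^*c_2(A)=\sum_EQ_EE^2+\sum_{\{E,E'\}}
    \Bigl(Q_E+Q_{E'}-Q\bigl(v(E)-v(E')\bigr)\Bigr)EE'.
  \end{displaymath}
  If $E$ and $E'$ are disjoint then $EE'=0$, and otherwise
  $Q(v(E)-v(E'))=-1$ by (ii).  Therefore
  \begin{displaymath}
    \pi^*c_2(A)=\sum_EQ_E\,E\cdot D'+\sum_{\{E,E'\}}EE'.
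  \end{displaymath}
  The divisor $D'$ is cohomologous to any other fibre of $f'$, so
  $E\cdot D'=0$ in integral cohomology.  Thus $\pi^*c_2(A)=c_2(A')$.
\end{proof}

The Euler characteristic, on the other hand, does see the new components.

\begin{prop}
  \label{prop:euler}
  We have
  \begin{displaymath}
    \chi(M)=k\chi(X)+k(k-1)t-2r\chi(F).
  \end{displaymath}
\end{prop}

\begin{proof}
  Let $\chi_\ell$ be the Euler characteristic of the set of points lying
  on exactly $\ell$ components of $D$.  Then $\chi_3=t$, and
  $\chi_1=\chi(F)$ by A'Campo's formula \cite{acampo}: the Milnor fibre
  of $x_1\cdots x_\ell$ has the homotopy type of a torus of dimension
  $\ell-1$.  Counting preimages under $\overline{X}\to X$ gives
  \begin{displaymath}
    \chi(\overline{X})=k\chi(X)-(k-1)(\chi_1+\chi_2+\chi_3)
    -(2r-k+1)\chi(F),
  \end{displaymath}
  while (iii) gives
  $\chi(M)=\chi(\overline{X})+(k-1)\chi_2+(k^2-1)\chi_3$.  Combining the
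  two yields the formula.
\end{proof}

By letting $r$ grow like $k^2$ we can keep $\chi(M)$ fixed while the
genus of $B'$ tends to infinity.  This leads to our main result.

\begin{thm}
  \label{thm:main}
  Let $Y$ be an irreducible complex projective variety of dimension
  three, and let $C_0$ be a curve of genus three.  There is an integer
  $q>0$ such that, for every $j\in\Z$ and every $n\geq3$, there is a
  smooth projective threefold $M$ with the following properties.
  \begin{enumerate}
  \item There is a surjective morphism $M\to Y$, the canonical bundle of
    $M$ is nef and big, and $\chi(M)=qj$.
  \item The real tangent bundle of $M\times C_0^{n-3}$ carries a flat
    connection with holonomy in $SL(2,\R)^n$, which underlies a polarized
    real variation of Hodge structure of weight one.
  \end{enumerate}
  In particular, in every complex dimension $n\geq3$ there are projective
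  manifolds with flat real tangent bundle and with Euler characteristic
  of either sign.
\end{thm}

\begin{proof}
  Let $X$ be given by Proposition~\ref{prop:X}, and put $q=8u\chi(F)$.
  Let $k$ be a large multiple of $2\chi(F)$, and put
  \begin{displaymath}
    r=\frac{k\chi(X)+k(k-1)t}{2\chi(F)}-4uj.
  \end{displaymath}
  This is an integer.  Since $t>0$ and $\chi(F)>0$, the difference $r-k$
  tends to infinity with $k$; in particular $r\geq k-1$ for large $k$.
  Let $M$ be the threefold constructed above from $k$ and $r$.
  Propositions~\ref{prop:still-parallelizable} and~\ref{prop:euler} show
  that $M$ is stably parallelizable and satisfies (1).

  Put $m=2^{n-3}j\chi(F)$.  By \eqref{eq:genus} we have
  $\abs{2m}\leq g(B')-1$ for large $k$.  The general fibres of $f'$ are
  fibres of $f$, so the morphism $M\to B'\times C_1\times C_2$ has degree
  $u$.  Formula \eqref{eq:V}, with $B'$ in place of $B$, thus defines a
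  flat and stably trivial bundle $V_m$ on $M$ with Euler number $8um$.
  Let $V$ be the bundle on $M\times C_0^{n-3}$ obtained by adding to
  $V_m$ a copy of $U(C_0,-1)$ from each factor $C_0$.  It is stably
  trivial, it has a flat connection of the kind required in (2), and
  \begin{displaymath}
    e(V)=8um(-2)^{n-3}=qj(-4)^{n-3}=\chi(M\times C_0^{n-3}).
  \end{displaymath}
  As $M\times C_0^{n-3}$ is stably parallelizable,
  Proposition~\ref{prop:hopf} shows that its tangent bundle is isomorphic
  to $V$.
\end{proof}

For $j=0$ the threefold $M$ is parallelizable, by
Proposition~\ref{prop:hopf}.  It still carries the flat bundles $V_m$ for
all $\abs{2m}\leq g(B')-1$, and these have Euler number $8um$.  Hence
there is no constant $c$ for which $\abs{e(V)}\leq c\abs{\chi(M)}$ holds
for all flat bundles of rank six on $M$.  A closed manifold with this
property was given by Bucher and Gelander \cite{bucher-gelander:products};
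ours are smooth minimal models of general type.

The term $k(k-1)t$ in Proposition~\ref{prop:euler} comes from the toric
surfaces lying over the triple points of $D$, which are contracted to
points by the map to the product of curves.  In particular $M$ contains
rational curves and is not aspherical.  For $j>0$ some such contraction
is unavoidable: Deng and Wang \cite{deng-wang} proved that
$(-1)^n\chi\geq0$ for a projective $n$-fold with a linear representation
of its fundamental group that has infinite image on the normalization of
every subvariety of positive dimension.  Finally, our flat connections
preserve a volume form, so for $j\neq0$ they have non-zero torsion, by
Klingler's theorem \cite{klingler}.

\end{document}
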